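\documentclass[12pt]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bbm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{proposition*}{Proposition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dgend}{dg-End}
\DeclareMathOperator{\dghom}{dg-Hom}

\newcommand{\triv}{\mathbbm{1}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\roi}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hec}{\mathsf{H}(G)}
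\newcommand{\ann}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\uni}{\mathcal{B}_1(G)}
\newcommand{\Db}{D^b(\mathcal{B}_1(G)_{\mathrm{fg}})}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Generators of the Derived Unipotent Block of $p$-Adic $\GL_2$ from the Bruhat--Tits Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berry proved that the bounded derived category of finitely generated unipotent $l$-modular representations of $G=\GL_2(F)$ is classically generated by Vign\'eras's representation $Q$, and also by $V=\ind_I^G\triv\oplus\ind_K^G\triv$. It is therefore the category of perfect complexes over a dg Schur algebra. We give a short proof, valid in every characteristic $l\neq p$, using the Bruhat--Tits tree and the permutation module of the finite projective line. No property of the Schur algebra is needed.
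\end{abstract}

\section{Introduction}

Let $G=\GL_2(F)$, where $F$ is a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. We study smooth representations of $G$ over an algebraically closed field $R$ of characteristic $l\neq p$.

By \cite{Vig98}, these form a product of blocks, and the trivial representation lies in the unipotent block $\uni$. Over the complex numbers, $P=\ind_I^G\triv$ is a progenerator of $\uni$, where $I$ is an Iwahori subgroup. When $l$ divides $q+1$ it is not. Vign\'eras \cite{Vig03} considered instead the subcategory killed by the annihilator $\ann$ of $P$. She constructed a progenerator $Q$ of this subcategory, identified the subcategory with the modules over an affine Schur algebra, and showed that a power of $\ann$ kills $\uni$.

Berry showed that $Q$ controls the whole block after passing to the derived category, and that so does $V=P\oplus\ind_K^G\triv$, where $K$ is a maximal compact subgroup. Our purpose is to give a simpler proof of this result. Angle brackets denote classical generation.

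\begin{theorem*}[Theorem \ref{main}]
For any $l\neq p$, we have $\Db=\langle Q\rangle=\langle V\rangle$.
\end{theorem*}

\begin{corollary*}[Corollary \ref{dg}]
If $V^\bullet$ is a projective resolution of $V$, then $\Db$ and $\per(\dgend(V^\bullet))$ are equivalent as triangulated categories.
\end{corollary*}

For $l$ odd and dividing $q+1$, this is the main theorem of \cite{Ber24}. It was extended to $\GL_n$ and all $l\neq p$ in \cite{Ber25}. Both proofs combine the theorems of \cite{Vig03} with the finiteness of the global dimension of the affine Schur algebra, which is deduced from its affine cellular structure. To pass from $Q$ to $V$, the first uses cyclic defect theory and a calculation with class sums. The second uses Dipper--James theory and the quasi-heredity of finite Schur algebras.

We use none of these ingredients. Instead we show directly that $V$ generates, starting from the following presentation.

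\begin{proposition*}[Propositions \ref{retract} and \ref{local}]
Every finitely generated unipotent representation is a direct summand of the cokernel of an injection
\[
\ind_{\tI}^G E\longrightarrow\ind_{\tK}^G W,
\]
where $\tK$ and $\tI$ are the stabilisers of a vertex and an edge of the tree, and $W$ and $E$ are finitely generated.
\end{proposition*}

The groups $\tK$ and $\tI$ are extensions of $\Z$ by $K$ and $I$. As $R[\Z]$ is a principal ideal domain, both terms are easily built from $V$. Allowing a direct summand costs nothing in a classically generated category, and spares us from finding a finitely generated resolution of the representation itself. It remains to compare $Q$ with $V$, and for this the Mackey formula suffices. Here $\St$ is the Steinberg module of $\GL_2(\mathbb{F}_q)$.

\begin{proposition*}[Proposition \ref{Q}]
$Q\cong P\oplus\ind_K^G\St$.
\end{proposition*}

Beyond textbook material, we quote two results: the description of $\uni$, and the Noetherian property of smooth representations. Both already underlie the formulation of the theorem, and both are also used in \cite{Ber24,Ber25}. We treat only $\GL_2$, and do not reprove the case $n>2$ of \cite{Ber25}.

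\subsection{Organisation of the Paper}

Section \ref{prelim} fixes notation and states the two quoted results. Section \ref{tree} constructs the presentation on the tree. Section \ref{finite} describes the permutation module of the finite projective line, and Section \ref{lift} applies this to $\uni$ and to $Q$. The theorem and its corollary are deduced in Section \ref{derived}.

\subsection{Acknowledgements}

The complex in Section \ref{tree} is that of Schneider and Stuhler \cite{SS97}, studied for modular coefficients by Vign\'eras \cite{Vig97}. Lemma \ref{exact} and Corollary \ref{subs} are known, and our proofs specialise the idempotent method of Meyer and Solleveld \cite{MS10} to a tree. Presenting a representation by a small coefficient system on the tree is a familiar idea in characteristic $p$; see \cite{Col10}, and compare the generation statement \cite[Corollary 2.6.8]{DEG26}. Lemma \ref{submodules} is classical. Proposition \ref{Q}, and the exact sequence used to compare $Q$ with $V$, are due to Berry \cite{Ber24} for $l$ odd dividing $q+1$. The idea of replacing explicit elements of $\ann$ by a double coset argument appears in \cite{Ber25}. Our contribution is the direct route from the tree to the generation theorem, and a shorter computation of $Q$.

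\section{Preliminaries}\label{prelim}

Let $\roi$ be the ring of integers of $F$, with maximal ideal $\pp=\varpi\roi$ and residue field $k$. Put $K=\GL_2(\roi)$, $K^1=1+\varpi M_2(\roi)$ and $G_f=K/K^1=\GL_2(k)$. Let $B\subseteq G_f$ be the upper triangular subgroup and $U$ its unipotent radical, and let $I$ and $I^1$ be their preimages in $K$. We set
\[
z=\smat{\varpi}{0}{0}{\varpi},\qquad \Pi=\smat{0}{1}{\varpi}{0},\qquad \tK=K\times z^{\Z},\qquad \tI=I\rtimes\Pi^{\Z},\qquad \Lambda=R[z^{\pm1}].
\]
Note that $\Pi^2=z$.

All representations are smooth and over $R$. Those of $G$ form the category $\Mod(G)$ of nondegenerate modules over the global Hecke algebra $\hec$, for which we give $K^1$ volume $1$. Representations of $G_f$ are inflated to $K$ without comment. Compact induction from an open subgroup is denoted $\ind$. It is exact, preserves finite generation, and is left adjoint to restriction. In particular,
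\begin{equation}\label{frob}
\Hom_G(\ind_K^GY,M)=\Hom_{G_f}(Y,M^{K^1})
\end{equation}
for any representation $Y$ of $G_f$. Since $l\neq p$, taking invariants under a pro-$p$ group is exact.

We now recall the generators, as defined in \cite{Ber24}. Fix a nontrivial character $\chi$ of $U$.

\begin{definition}
Put $P_f=\ind_B^{G_f}\triv$ and $P=\ind_K^GP_f=\ind_I^G\triv$, and let $\ann$ be the annihilator of $P$ in $\hec$. Put
\[
V=P\oplus\ind_K^G\triv,\qquad \Gamma=\ind_K^G\bigl(\ind_U^{G_f}\triv\oplus\ind_U^{G_f}\chi\bigr),\qquad Q=\Gamma/\ann\Gamma.
\]
\end{definition}

The two results that we quote are the following.

\begin{theorem}\label{block}
The block $\uni$ of $\Mod(G)$ containing $\triv$ consists of the representations all of whose irreducible subquotients are subquotients of $P$.
\end{theorem}

\begin{proof}
The block decomposition is due to \cite{Vig98}. In this form it is the main result of \cite{SeSt16}, for the supertype $(I,\triv)$.
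\end{proof}

\begin{theorem}\label{noeth}
Subrepresentations of finitely generated representations of $G$ are finitely generated.
\end{theorem}

\begin{proof}
See \cite[Theorems 1.3 and 1.5]{Dat09}.
\end{proof}

We call the objects of $\uni$ unipotent. As $\ind_K^G\triv$ embeds in $P$, the representation $V$ is finitely generated and unipotent.

\section{The Structure of a Representation on the Tree}\label{tree}

We use the Bruhat--Tits tree of $G$; see \cite[Chapter II]{Ser80}. Let $x_n$ be the vertex given by the lattice $\roi\oplus\pp^n$, so that $x_1=\Pi x_0$. Any ordered pair of vertices at distance $n$ is a $G$-translate of $(x_0,x_n)$. The vertex $x_0$ has stabiliser $\tK$, and the unoriented edge $\{x_0,x_1\}$ has stabiliser $\tI$.

Fix a representation $M$ of $G$. For a vertex $x=gx_0$, put $K_x^1=gK^1g^{-1}$, let $M_x$ be the space of $K_x^1$-invariants in $M$, and let $e_x\colon M\to M_x$ be the projection given by averaging over $K_x^1$.

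\begin{lemma}\label{geodesic}
We have $M_{x_0}\cap M_{x_1}=M^{I^1}$. If $w\neq x$ are vertices, and $y$ is the neighbour of $x$ on the path to $w$, then $e_xM_w\subseteq M_y$.
\end{lemma}

\begin{proof}
Put $N=\smat{1}{\roi}{0}{1}$. From
\[
K^1_{x_n}=\begin{pmatrix}1+\pp&\pp^{1-n}\\ \pp^{1+n}&1+\pp\end{pmatrix}
\]
we see that $N\subseteq K_{x_n}^1$ for all $n\geq1$, and that $K_{x_1}^1\subseteq I^1=K^1N$. This gives the first claim. For the second, we may take $(x,y,w)=(x_0,x_1,x_n)$. As $N$ normalises $K^1$, it commutes with $e_{x_0}$. So $e_{x_0}M_{x_n}$ is fixed by $K^1N=I^1$, and hence by $K_{x_1}^1$.
\end{proof}

\begin{definition}
Let $W$ be a $\tK$-subrepresentation of $M^{K^1}$, and put $W_{gx_0}=gW$. Define $C_0(W)=\bigoplus_xW_x$, the sum being over all vertices. Write $[x,m]$ for the element $m$ of the summand $W_x$, and let $G$ act by $g[x,m]=[gx,gm]$. Define $C_1(W)\subseteq C_0(W)$ to be the sum, over all edges $\{x,y\}$, of the spaces
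\[
E_{xy}(W)=\bigl\{[x,m]-[y,m]\;:\;m\in W_x\cap W_y\bigr\}.
\]
Finally, let $s\colon C_0(M^{K^1})\to M$ be the $G$-map $[x,m]\mapsto m$.
\end{definition}

Given a finite nonempty set of edges, some vertex lies on exactly one of them. The sum defining $C_1(W)$ is therefore direct. Writing $E(W)=E_{x_0x_1}(W)$, we obtain
\begin{equation}\label{induced}
C_0(W)\cong\ind_{\tK}^GW,\qquad C_1(W)\cong\ind_{\tI}^GE(W).
\end{equation}
As a representation of $I\times z^{\Z}$, the space $E(W)$ is isomorphic to $W\cap\Pi W$, which lies in $M^{I^1}$ by Lemma \ref{geodesic}.

\begin{lemma}\label{exact}
If $c\in C_0(M^{K^1})$ satisfies $e_xs(c)=0$ for every vertex $x$, then $c\in C_1(M^{K^1})$. In particular, $\ker s=C_1(M^{K^1})$.
\end{lemma}

\begin{proof}
Write $c=\sum_{w\in\Sigma}[w,m_w]$ for a finite subtree $\Sigma$, and induct on its number of vertices. If $\Sigma=\{x\}$, then $m_x=e_xs(c)=0$. Otherwise, let $x$ be a leaf of $\Sigma$, and $y$ its neighbour in $\Sigma$. By Lemma \ref{geodesic},
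\[
m_x=e_xm_x=-\sum_{w\neq x}e_xm_w\in M_y.
\]
So $[x,m_x]-[y,m_x]$ lies in $C_1(M^{K^1})$. Subtracting it from $c$ removes $x$ from the support and leaves $s(c)$ unchanged. This proves the first claim, and the second follows because $s$ kills $C_1(M^{K^1})$.
\end{proof}

\begin{corollary}\label{subs}
If $M^{K^1}$ generates $M$, then every nonzero subrepresentation of $M$ has a nonzero $K^1$-invariant vector.
\end{corollary}

\begin{proof}
A subrepresentation without such a vector is killed by every $e_x$. Since $s$ is surjective, each of its elements is of the form $s(c)$, and so is zero by Lemma \ref{exact}.
\end{proof}

Call a $\tK$-subrepresentation of $M^{K^1}$ \emph{small} if it is finitely generated over $\Lambda$. As $G_f$ is finite, $M^{K^1}$ is the directed union of its small subrepresentations $W$. It follows that $C_1(M^{K^1})$ is the directed union of the corresponding $C_1(W)$.

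\begin{proposition}\label{retract}
Suppose that $M$ is finitely generated, and that $M^{K^1}$ generates $M$. Then $M$ is a direct summand of $C_0(W)/C_1(W)$ for some small $W$.
\end{proposition}

\begin{proof}
Choose a small $W'$ that generates $M$. Then $s\colon C_0(W')\to M$ is surjective, and its kernel $A$ is finitely generated by Theorem \ref{noeth}. By Lemma \ref{exact} we have $A\subseteq C_1(M^{K^1})$, so $A\subseteq C_1(W)$ for some small $W\supseteq W'$. The inclusion $C_0(W')\subseteq C_0(W)$ and the map $s$ now induce maps
\[
M\cong C_0(W')/A\longrightarrow C_0(W)/C_1(W)\longrightarrow M,
\]
whose composite is the identity.
\end{proof}

\section{The Finite Permutation Module}\label{finite}

We regard $P_f$ as the space with basis the points $[a]$ of $\mathbb{P}^1(k)=k\cup\{\infty\}$. It contains a copy of $\triv$, spanned by the sum of all points. Let $\St$ be the span of the differences $[a]-[b]$. We then have an exact sequence
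\begin{equation}\label{steinberg}
0\longrightarrow\St\longrightarrow P_f\longrightarrow\triv\longrightarrow0.
\end{equation}
The groups $U$ and $B$ have the same two orbits, $\{\infty\}$ and $k$, so $P_f^U=P_f^B$. Since $U$ acts simply transitively on $k$, each nontrivial character of $U$ occurs exactly once in $P_f$. The corresponding eigenlines together span the same space as the $[a]-[b]$ with $a,b\in k$.

\begin{lemma}\label{submodules}
A subrepresentation $Y$ of $P_f$ either contains $\St$ or is contained in $\triv$. Hence $L=\St/(\St\cap\triv)$ is irreducible, and every composition factor of $P_f$ is isomorphic to $\triv$ or $L$.
\end{lemma}

\begin{proof}
If $U$ acts trivially on $Y$, then so do its conjugates. These generate a group that is transitive on $\mathbb{P}^1(k)$, so $Y\subseteq\triv$. Otherwise, $Y$ contains the eigenline of some nontrivial character of $U$. The diagonal torus permutes these characters transitively, so $Y$ contains all their eigenlines, and hence $[0]-[1]$. As $G_f$ is $2$-transitive on $\mathbb{P}^1(k)$, we get $Y\supseteq\St$. The remaining claims follow, since $\dim\St=q>1$.
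\end{proof}

\begin{lemma}\label{factor}
Put $Y_{\triv}=P_f$ and $Y_\chi=\St$. For $\psi\in\{\triv,\chi\}$, there is a surjection $\rho_\psi\colon\ind_U^{G_f}\psi\to Y_\psi$ through which every homomorphism $\ind_U^{G_f}\psi\to P_f$ factors.
\end{lemma}

\begin{proof}
By Frobenius reciprocity, such homomorphisms correspond to the vectors of $P_f$ on which $U$ acts by $\psi$. For $\psi=\triv$, these vectors are fixed by $B$, so the natural map $\ind_U^{G_f}\triv\to\ind_B^{G_f}\triv$ has the required property. For $\psi=\chi$, they form a line, so there is only one nonzero homomorphism up to scalar. The line lies in $\St$ and not in $\triv$, so the image is $\St$ by Lemma \ref{submodules}.
\end{proof}

\section{Lifting to the $p$-adic Group}\label{lift}

Both results of this section rest on one instance of the Mackey formula.

\begin{lemma}\label{mackey}
As a representation of $G_f$, the space $P^{K^1}$ is a direct sum of copies of $P_f$.
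\end{lemma}

\begin{proof}
The sums over the $K^1$-orbits in $G/I$ form a basis of $P^{K^1}$, which $G_f$ permutes. It suffices to show that the stabilisers are conjugate to $B$. By the Iwahori--Bruhat decomposition, each $K$-orbit in $G/I$ contains a coset $dI$ with $d=\diag(\varpi^a,\varpi^b)$. The stabiliser of the $K^1$-orbit of $dI$ is the image in $G_f$ of
\[
K\cap dId^{-1}=K\cap\begin{pmatrix}\roi^\times&\pp^{a-b}\\ \pp^{1-a+b}&\roi^\times\end{pmatrix}.
\]
This image is the upper triangular subgroup if $a\leq b$, and the lower triangular subgroup if $a>b$.
\end{proof}

\begin{proposition}\label{local}
Let $M$ be unipotent. Then:
\begin{enumerate}
\item $M^{K^1}$ generates $M$;
\item every irreducible $K$-subquotient of $M^{K^1}$ is $\triv$ or $L$;
\item every irreducible $I$-subquotient of $M^{I^1}$ is $\triv$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi$ be an irreducible subquotient of $M$. By Theorem \ref{block}, it embeds in a quotient of $P$, and such a quotient is generated by its $K^1$-invariants. So $\pi^{K^1}\neq0$ by Corollary \ref{subs}. Moreover, $\pi^{K^1}$ is a subquotient of $P^{K^1}$, so its irreducible subquotients are among $\triv$ and $L$ by Lemmas \ref{mackey} and \ref{submodules}.

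The quotient of $M$ by the subrepresentation generated by $M^{K^1}$ has no nonzero $K^1$-invariants. It thus has no irreducible subquotient, and is zero. This is the first claim.

For the second, let $\sigma$ be an irreducible subquotient of $M^{K^1}$, and $Y$ its projective cover as a representation of $G_f$. By \eqref{frob} there is a nonzero map $\ind_K^GY\to M$. Its image is finitely generated, so has an irreducible quotient $\pi$. By \eqref{frob} again, $\Hom_{G_f}(Y,\pi^{K^1})\neq0$. So $\sigma$ occurs in $\pi^{K^1}$, and is $\triv$ or $L$.

The third claim follows from the second by taking $U$-invariants, which is exact. Indeed, $\triv^U$ and $L^U$ are subquotients of $P_f^U$, on which $B$ acts trivially.
\end{proof}

\begin{proposition}\label{Q}
$Q\cong P\oplus\ind_K^G\St$.
\end{proposition}

\begin{proof}
For $\psi\in\{\triv,\chi\}$, put $\Gamma_\psi=\ind_K^G\ind_U^{G_f}\psi=\ind_{I^1}^G\psi$. Let $A_\psi$ be the kernel of the surjection $\Gamma_\psi\to\ind_K^GY_\psi$ induced by $\rho_\psi$. We must show that $A_\psi=\ann\Gamma_\psi$.

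Since $\ind_K^GY_\psi$ embeds in $P$, it is killed by $\ann$. Thus $\ann\Gamma_\psi\subseteq A_\psi$.

Conversely, every $G$-map $\Gamma_\psi\to P$ kills $A_\psi$, by \eqref{frob} and Lemmas \ref{mackey} and \ref{factor}. Identify $\Gamma_\psi$ with $\hec\epsilon$, where $\epsilon$ is the idempotent equal to $q^{-1}\psi^{-1}$ on $I^1$ and to zero elsewhere. For each $v\in P$, the map $h\mapsto hv$ is a $G$-map $\Gamma_\psi\to P$. So any $h\in A_\psi$ kills every $v\in P$, that is, $h\in\ann$. Hence $h=h\epsilon\in\ann\Gamma_\psi$.
\end{proof}

\section{Classical Generators and Perfect Complexes}\label{derived}

Let $\Db$ be the full subcategory of the derived category of $\uni$ whose objects are isomorphic to bounded complexes of finitely generated representations. By Theorem \ref{noeth}, these are the complexes with finitely generated total cohomology, so this subcategory is triangulated and closed under direct summands. For an object $M$ of it, $\langle M\rangle$ denotes the smallest strictly full triangulated subcategory that contains $M$ and is closed under direct summands.

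Let $\T$ be the class of finitely generated unipotent representations that lie in $\langle V\rangle$. It is closed under direct summands, and if it contains two terms of a short exact sequence in $\Mod(G)$, then it contains the third. It contains $P$ and $\ind_K^G\triv$, and hence $\ind_K^G\St$ by \eqref{steinberg}. As $\St\cap\triv$ is $0$ or $\triv$, it also contains $\ind_K^GL$.

\begin{lemma}\label{pid}
Let $J$ be $K$ or $I$, and let $W$ be a representation of $\tJ$ that is finitely generated over $\Lambda$. Suppose that every irreducible $J$-subquotient of $W$ is $\triv$ or $L$ if $J=K$, and is $\triv$ if $J=I$. Then $\ind_{\tJ}^GW\in\T$.
\end{lemma}

\begin{proof}
Put $t=z$ if $J=K$, and $t=\Pi$ if $J=I$. Suppose that $W\neq0$, and choose an irreducible $J$-subrepresentation $\sigma$ of $W$. We have just seen that $\ind_J^G\sigma\in\T$. The $\tJ$-subrepresentation $W_1$ generated by $\sigma$ is a quotient of
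\[
\ind_J^{\tJ}\sigma\cong\sigma\otimes R[t^{\pm1}],
\]
where $J$ acts on the first factor and $t$ on the second. By Schur's lemma, the kernel is $\sigma\otimes\mathfrak{a}$ for an ideal $\mathfrak{a}$ of $R[t^{\pm1}]$. As $\mathfrak{a}$ is principal, the kernel is either zero or isomorphic to $\ind_J^{\tJ}\sigma$. Inducing to $G$, we find that $\ind_{\tJ}^GW_1$ is either $\ind_J^G\sigma$ or the cokernel of an injective endomorphism of it. So it lies in $\T$.

Now repeat the argument with $W/W_1$. The process stops because $W$ is a Noetherian $\Lambda$-module, and $\T$ is closed under extensions.
\end{proof}

\begin{theorem}\label{main}
$\Db=\langle Q\rangle=\langle V\rangle$.
\end{theorem}

\begin{proof}
Let $M$ be finitely generated and unipotent. By Propositions \ref{local}(1) and \ref{retract}, it is a direct summand of $C_0(W)/C_1(W)$ for some small $W$. Both $W$ and $E(W)\cong W\cap\Pi W$ are finitely generated over $\Lambda$. By Proposition \ref{local}(2) and (3), they satisfy the hypotheses of Lemma \ref{pid}, for $J=K$ and $J=I$ respectively. So $C_0(W)$ and $C_1(W)$ lie in $\T$ by \eqref{induced}, and hence so does $M$. A bounded complex is an iterated extension of shifts of its terms, so $\Db=\langle V\rangle$.

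Inducing \eqref{steinberg} gives an exact sequence
\[
0\longrightarrow\ind_K^G\St\longrightarrow P\longrightarrow\ind_K^G\triv\longrightarrow0.
\]
The sum of its first two terms is $Q$, by Proposition \ref{Q}, and the sum of its last two is $V$. Thus $Q$ is finitely generated and unipotent, and $\langle Q\rangle=\langle V\rangle$.
\end{proof}

Finally, for a dg algebra $\mathcal{E}$, let $\per(\mathcal{E})$ be the subcategory classically generated by $\mathcal{E}$ in the derived category of right dg $\mathcal{E}$-modules.

\begin{corollary}\label{dg}
Let $V^\bullet$ be a projective resolution of $V$ in $\Mod(G)$, and let $\mathcal{E}=\dgend(V^\bullet)$ be its dg endomorphism algebra. Then $\dghom(V^\bullet,-)$ is a triangulated equivalence $\Db\simeq\per(\mathcal{E})$.
\end{corollary}

\begin{proof}
This is the standard argument; compare \cite[Theorem 3.8(b)]{Kel06}. As $V^\bullet$ is a bounded above complex of projectives, the functor is defined on the derived category. It sends $V$ to $\mathcal{E}$, and identifies $\Hom(V,V[i])$ with $H^i(\mathcal{E})=\Hom(\mathcal{E},\mathcal{E}[i])$ for all $i$. By the five lemma, it is therefore fully faithful on $\langle V\rangle$. Idempotents split in $\langle V\rangle$, since it is closed under direct summands in a triangulated category with coproducts. So its essential image is $\per(\mathcal{E})$, and we conclude by Theorem \ref{main}.
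\end{proof}

\end{document}
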